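# Gaussian conditioning for spin glass Gibbs measures at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dembo and Subag showed that an event which is exponentially unlikely under a certain Gaussian conditioning has probability $o(1)$ at a Gibbs sample, for generic spherical models with strict finite-step replica symmetry breaking. We prove a conditioning theorem for every mixed $p$-spin model without external field, with spherical or Ising spins, at every temperature. It allows full replica symmetry breaking and arbitrary measurable events, and its conclusion is exponential. We also show that the Dembo–Subag theorem, with its hypotheses unchanged, holds with an exponential rate.

## 1. Introduction

### 1.1 Setting and earlier results

Let $\xi(t)=\sum_{p\ge2}\gamma_p^2t^p\not\equiv0$, with $\gamma_p\ge0$, have radius of convergence greater than one. The inverse temperature is absorbed in $\xi$. Let
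$$H(y)=\sum_{p\ge2}\gamma_pN^{-(p-1)/2}\,g^{(p)}\cdot y^{\otimes p},$$
where the entries of $g=(g^{(p)})_p$ are independent standard Gaussians under $\mathbb P$. Write $R(y,z)=y\cdot z/N$ and $\|y\|^2=R(y,y)$, and let $|\cdot|$ be the Euclidean norm.

The spin space is the sphere $\{\|\sigma\|=1\}$ or the cube $\{\pm1\}^N$, with uniform probability measure $d\sigma$. Put $Z=\int e^{H}d\sigma$. The joint law of a Gibbs sample and the Hamiltonian is
$$\mathbf P(A)=\mathbb E\int \mathbf 1_A(\sigma,H)\,\frac{e^{H(\sigma)}}{Z}\,d\sigma .$$
We want to bound $\mathbf P(A)$ by Gaussian probabilities in which $\sigma$ is deterministic.

When the Parisi measure is $\delta_0$, the planting argument does this [ACO, EMS], [DS, Theorem 1.2]. At low temperature, the best result I know is that of Dembo and Subag [DS, Theorem 1.4]. It assumes that the model is spherical, generic and strictly $k$-RSB, which in particular requires a finitely supported Parisi measure. It concerns events defined by a rotation-invariant, continuous observable. If such an event is exponentially unlikely given the energies and gradients along a chain of $k$ critical points, then $\mathbf P(A)\to0$. Their Theorem 1.8 covers pure spherical models with $p\ge3$ at sufficiently low temperature. They note that their method gives no exponential rate [DS, Remark 1.6], and they propose the Ising case as an extension.

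Related work describes the states themselves. The generalized TAP theory is due to Subag [S] and to Chen, Panchenko and Subag [CPS]. Huang and Sellke [HS] construct spherical trees of states with exponentially high probability. For Ising models with convex $\xi$, Boursier [B] bounds from below the annealed TAP complexity given a chain of ancestors, and Pei [Pe] identifies the empirical law of TAP near-maximizers. These results do not transfer general events to $\mathbf P$.

### 1.2 Chains

Let $\mu$ be the Parisi measure, and set
$$x(s)=\mu([0,s]),\qquad \chi(s)=\int_s^1x,\qquad E(s)=\int_0^s\xi''\chi .$$
A *grid* is a sequence $0=q_0<q_1<\dots<q_k<q_{k+1}=1$ with $q_1,\dots,q_k\in\operatorname{supp}\mu$ and $q_k=\max\operatorname{supp}\mu$. Put
$$d_j=q_{j+1}-q_j,\quad a_j=\xi'(q_{j+1})-\xi'(q_j),\quad \chi_j=\chi(q_j),\quad \kappa_j=\xi''(q_j)\chi_j .$$
Call $j<k$ a *gap* if $\mu((q_j,q_{j+1}))=0$, and define
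$$\mathrm{err}=\sum_{j<k,\ j\text{ not a gap}}a_jd_j .$$
If $\mu$ has finite support, the grid of all its atoms has $\mathrm{err}=0$. For any $\mu$, the extreme points of the sets $\operatorname{supp}\mu\cap[ih,(i+1)h]$ give a grid with $\mathrm{err}\le h\xi'(1)$. So $\mathrm{err}$ can always be made arbitrarily small.

We define real random variables $\mathsf S,\mathsf X_j,\mathsf M_j$ and odd functions $u_j$, with $\mathsf M_j=u_j(\mathsf X_j)$ for $j\le k$, $\mathsf X_0=0$ and $\mathsf M_{k+1}=\mathsf S$.

* **Sphere.** Let $(\mathsf M_j)$ be a standard Brownian motion at the times $q_j$, and let $u_j(y)=\chi_jy$.
* **Cube.** Let $\Phi$ solve the Parisi equation $\Phi_s+\frac12\xi''(\Phi_{yy}+x\Phi_y^2)=0$ with $\Phi(1,y)=\log\cosh y$. Let
$$d\mathsf X=\xi''x\,\Phi_y(s,\mathsf X)\,ds+\sqrt{\xi''}\,dW,\qquad \mathsf X(0)=0 .$$
Put $\mathsf X_j=\mathsf X(q_j)$ and $u_j=\Phi_y(q_j,\cdot)$. Given the path, let $\mathsf S=\pm1$ have mean $\tanh\mathsf X(1)$.

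For $X=(X_1,\dots,X_k)\in(\mathbb R^N)^k$, put $m_j=u_j(X_j)$ coordinatewise, $X_0=m_0=0$ and $m_{k+1}=\sigma$. The pair $(\sigma,X)$ is *$\delta$-typical* if:

* on the sphere, $|R(m_j,m_l)-q_{j\wedge l}|\le\delta$ for all $j,l\le k+1$;
* on the cube, the empirical law of the $N$ vectors $(\sigma_iX_{j,i})_{j\le k}$ is within $W_2$-distance $\delta$ of the law of $(\mathsf S\mathsf X_j)_{j\le k}$.

Let $\mathcal C_\delta(\sigma,X)$ be the event
$$\|\nabla H(m_j)-X_j-\kappa_jm_j\|\le\delta^2\quad(j\le k),\qquad |H(m_j)/N-E(q_j)|\le\delta\quad(j\le k+1).\tag{1}$$
The first conditions are approximate TAP equations. We call $X$ a *$\delta$-chain* for $(\sigma,H)$ if $(\sigma,X)$ is $\delta$-typical and (1) holds.

Finally we define an explicit mean function. Write $\int_j$ for $\int_{q_j}^{q_{j+1}}$, and set
$$c_j=\int_j\xi''x,\qquad \theta_j=\frac1{a_jd_j}\int_j\xi''(s)\big[\chi(s)-\chi_{j+1}+x(s)(s-q_j)\big]ds\in[0,1].$$
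On a gap $\theta_j=x(q_j)$, and $\theta_k=1$. Let $\Delta_j=m_{j+1}-m_j$, $v_k=0$, and
$$v_j=a_j^{-1}(X_{j+1}-X_j-c_jm_j)-\theta_j\Delta_j\qquad(j<k).$$
With $r_j=R(m_j,y)$, define $K=\sum_{j=0}^kK_j$ by
$$\frac{K_j(y)}N=\theta_j\big[\xi(r_{j+1})-\xi(r_j)-\xi'(r_j)(r_{j+1}-r_j)\big]+R(v_j,y)\big[\xi'(r_{j+1})-\xi'(r_j)\big].$$
Let $\Pi$ be the projection orthogonal to $m_1,\dots,m_k$.

### 1.3 Results

**Theorem 1.** Fix either spin space, any $\xi$, any grid and $\varepsilon>0$. For every sufficiently small $\delta>0$ there is $c>0$ such that, for all large $N$ and all measurable $A$, the following hold.

(a) With $\mathbf P$-probability at least $1-e^{-cN}$, the pair $(\sigma,H)$ has a $\delta$-chain.

(b) With the supremum over $\delta$-typical pairs $(\sigma,X)$,
$$\mathbf P(A)\le e^{(\mathrm{err}+\varepsilon)N}\sup\mathbb P\big((\sigma,H)\in A\mid\mathcal C_\delta(\sigma,X)\big)+e^{-cN}.$$

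(c) With the supremum also over $w_j=\Pi w_j$ satisfying $\|w_j\|\le\varepsilon$,
$$\mathbf P(A)\le e^{(\mathrm{err}+\varepsilon)N}\sup\mathbb P\big((\sigma,H+K)\in A\mid \Pi\nabla H(m_j)=w_j,\ j\le k\big)+e^{-cN}.$$

For a finitely supported Parisi measure, any exponential conditional bound therefore gives an exponential bound under $\mathbf P$. In general it suffices that the conditional rate exceed $\mathrm{err}$ for one grid. The next theorem shows that this loss does no harm for Lipschitz observables.

Call $f(\sigma,H)$ *invariant* if $f(O\sigma,H\circ O^{-1})=f(\sigma,H)$ for all orthogonal $O$ preserving the spin space. Call it *$\ell$-Lipschitz* if shifting $g$ by a square-summable $h$ changes it by at most $\ell|h|$.

**Theorem 2.** Let $f=f_N$ be measurable, invariant and $N^{-1/2}$-Lipschitz. Choose any deterministic $\delta_N$-typical pairs $(\sigma^N,X^N)$ with $\delta_N\to0$, and put
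$$\bar f_N=\mathbb E\big[f(\sigma^N,H+K)\mid\Pi\nabla H(m_j)=0,\ j\le k\big].$$
For every $t>\sqrt{2\,\mathrm{err}}$ there is $c>0$ such that $\mathbf P(|f-\bar f_N|>t)\le e^{-cN}$ for large $N$.

Up to a constant factor, this applies to the Franz–Parisi free energy $N^{-1}\log\int_{|R(\sigma,\tau)-r|\le\eta}e^{\beta'H(\tau)}d\tau$. It reduces that quantity, to any accuracy, to an explicit Gaussian expectation. This includes the Sherrington–Kirkpatrick model at every temperature.

**Theorem 3.** Under the hypotheses of [DS, Theorem 1.4], and in its notation, the conclusion $\mathbb EG_{N,\beta}(f_N(\sigma)\in A)\to0$ improves to
$$\limsup_{N\to\infty}\frac1N\log\mathbb EG_{N,\beta}(f_N(\sigma)\in A)<0 .$$

Theorem 1 allows a small error in the gradient, whereas [DS] conditions on exact critical points. Section 7.3 shows that this tolerance is necessary for an exponential theorem covering all mixtures. Theorems 1 and 2 do not use results of [DS]; Theorem 3 does.

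**Method.** Given the sample, the disorder is strongly log-concave. So it suffices to construct chains with probability $e^{-o(N)}$, and we may perturb the model to do so. We then replace the Kac–Rice count of [DS] by a volume comparison, which tolerates degenerate Hessians. Conditional log-concavity is used for a different purpose in [V]. Lemma 6 is a version of the description of spin distributions in [AJ]. The cancellation in Section 6 is of the same kind as those in [HS] and [B].

## 2. Standard facts and identities

Constants may depend on $\xi$ and the grid. We write $o_\delta(1)$ for a quantity that vanishes as $N\to\infty$ and then $\delta\to0$, uniformly over $\delta$-typical pairs.

**(F1) Regularity.** By a net argument, with probability at least $1-e^{-N}$ every $g^{(p)}$ has injective norm at most $Cp\sqrt N$. On this event,
$$\sup_{\|y\|\le1}|\nabla^rH(y)|_{\rm op}\le CN^{1-r/2}\sum_p|\gamma_p|p^4,\qquad 0\le r\le3,$$
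for every choice of coefficients.

**(F2) Parisi formula** [T1, T2, P2, Ch]. The free energy $N^{-1}\log Z$ converges, with exponentially small deviation probabilities, to
$$F=\Phi(0,0)-\tfrac12\int_0^1s\xi''x\quad\text{(cube)},\qquad F=\tfrac12\Big[E(1)+\int_0^{q_k}\frac1\chi+\log(1-q_k)\Big]\quad\text{(sphere)}.$$
The minimizer $\mu$ is unique [AC2, T2], and hence depends continuously on $\xi$.

**(F3) Optimality** [JT, Proposition 1.1], [T2, Proposition 2.1]. On the cube let $\Gamma(s)=\mathbb E\Phi_y(s,\mathsf X(s))^2$ and $\phi'(s)=\xi''(s)(\Gamma(s)-s)$. On the sphere let $\phi'(s)=\xi'(s)-\int_0^s\chi^{-2}$. Every $q\in\operatorname{supp}\mu$ maximizes $\phi$. On the cube, such $q$ also satisfy $\Gamma(q)=q$ and $\xi''(q)\mathbb E\Phi_{yy}(q,\mathsf X(q))^2\le1$.

In both models it follows that
$$\phi'(q)=0,\qquad \int_0^qx\phi'=\int_{[0,q]}(\phi(q)-\phi(r))\,\mu(dr)=0\qquad(q\in\operatorname{supp}\mu\cup\{0\}).\tag{2}$$

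**(F4) Parisi equation** [AC1, AC2, JT]. For any $\mu$, the function $\Phi$ is even in $y$, $|\Phi_y|\le1$, $c\cosh^{-2}y\le\Phi_{yy}\le1$, and the higher $y$-derivatives are bounded. The function $\Phi_y$ depends continuously on $\mu$ in the uniform norm. If $x\equiv\zeta$ on $[s,t)$, the transition kernel of $\mathsf X$ is
$$e^{\zeta[\Phi(t,y')-\Phi(s,y)]}\,\mathcal N\big(y,\xi'(t)-\xi'(s)\big)(dy').\tag{3}$$

**(F5) Generic overlaps** [P1, Chapter 2 and §3.7; on the sphere, the required differentiability is in T2]. Suppose all $\gamma_p>0$ and $\sum2^p\gamma_p^2<\infty$. Then the overlap array $(R_{\ell\ell'})$ of independent Gibbs samples converges in law to that of the Ruelle cascade $\mathrm{RPC}(\mu)$.

For any $\mu$, this array is nonnegative and ultrametric, has $R_{12}\sim\mu$, and its law is continuous in $\mu$. It satisfies the Ghirlanda–Guerra identities: given the overlaps of the first $L$ replicas,
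$$R_{\ell,L+1}\sim\frac1L\Big(\mu+\sum_{\ell'\le L,\ \ell'\ne\ell}\delta_{R_{\ell\ell'}}\Big).\tag{4}$$

Now put
$$b_j=\int_j\xi''(s)(q_{j+1}-s)\,ds,\qquad \mathsf V_j=\mathsf X_{j+1}-\mathsf X_j-c_j\mathsf M_j,\qquad \mathcal I=E(q_k)+\tfrac12b_k-F.$$
Note that $a_jd_j-b_j=\int_j\xi''(s)(s-q_j)ds\ge0$. Also
$$E(q_{j+1})-E(q_j)=a_j\chi_{j+1}+\theta_j'b_j\tag{5}$$
for some $\theta_j'\in[0,1]$, with $\theta'_j=\theta_j$ on gaps and for $j=k$.

**Lemma 4.** Use the filtration generated by $(\mathsf X_j)$ and then $\mathsf S$.

(i) $(\mathsf M_j)$ is a martingale with $\mathbb E\mathsf M_j^2=q_j$. For $1\le j\le k$, we have $\mathbb Eu_j'(\mathsf X_j)=\chi_j$ and $\xi''(q_j)\mathbb Eu_j'(\mathsf X_j)^2\le1$.

(ii) For $j<k$, $\mathsf V_j$ is a martingale increment, and $\mathbb E\mathsf V_j\mathsf M_{j+1}=a_j(\chi_{j+1}+\theta_jd_j)$.

(iii) The $d\sigma\,dX$-measure of the $\delta$-typical pairs is at most $e^{N(\mathcal S+o_\delta(1))}$, where
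$$\mathcal S=\sum_{j<k}\Big[\tfrac12\log(2\pi a_j)+\frac{\mathbb E\mathsf V_j^2}{2a_j}-\mathbf 1_{\{j\text{ gap}\}}\tfrac12\theta_j^2(a_jd_j-b_j)\Big]-\mathcal I .$$

(iv) On the sphere, $\int_0^{q_j}\chi^{-1}=E(q_j)$ and $\chi_j^{-1}+\int_{q_j}^1\xi''x=1+\int_0^1\xi''(\chi+sx)$ for $j\le k$.

*Proof for the cube.* By Itô's formula, $\Phi_y(s,\mathsf X(s))$ is a martingale, and
$$\Gamma'=\xi''\mathbb E\Phi_{yy}^2,\qquad (\mathbb E\Phi_{yy})'=-x\Gamma',\qquad(\mathbb E\Phi)'=\tfrac12\xi''x\Gamma .$$
At time one, $\Phi_{yy}=1-\Phi_y^2$. Integration by parts and (F3) give
$$\mathbb E\Phi_{yy}(s,\mathsf X(s))+x(s)\Gamma(s)=1-\int_{(s,1]}\Gamma\,d\mu=\chi(s)+sx(s).$$
With (F3), this proves (i). The martingale property shows that $\mathsf V_j$ has conditional mean zero. Itô's product rule gives
$$\mathbb E\mathsf V_j\mathsf M_{j+1}=\int_j\xi''\big[\mathbb E\Phi_{yy}+x(\Gamma-q_j)\big]=\int_j\xi''\big[\chi+x\,(s-q_j)\big],$$
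which is (ii). In the same way, $\mathbb E\mathsf X_k\mathsf M_k=\int_0^{q_k}\xi''(\chi+sx)$.

For (iii), consider the following probability density on $\{\pm1\}\times\mathbb R^k$, relative to uniform times Lebesgue measure:
$$\varrho(s,y)=\frac{e^{sy_k}}{\cosh y_k}\prod_{j<k}\varrho_j(y_j,y_{j+1}),\qquad y_0=0.$$
Here $\varrho_j$ is the kernel (3) on a gap, and $\mathcal N(y_j+c_ju_j(y_j),a_j)$ otherwise. The function $\log\varrho$ is even and continuous, with at most quadratic growth. So $\varrho^{\otimes N}=\exp N(\mathbb E\log\varrho+o_\delta(1))$ on typical pairs, and it suffices to show $-\mathbb E\log\varrho=\mathcal S$.

For a non-gap, $-\mathbb E\log\varrho_j$ is the $j$th term of $\mathcal S$ by definition. For a gap the same holds, because by (2)
$$\mathbb E(\mathsf X_{j+1}-\mathsf X_j)^2=\mathbb E\mathsf V_j^2+\theta_j^2a_j^2q_j,\qquad \mathbb E\Phi(q_{j+1},\mathsf X_{j+1})-\mathbb E\Phi(q_j,\mathsf X_j)=\tfrac12\theta_j\int_js\xi''.$$
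Finally, $\Phi(q_k,y)=\log\cosh y+a_k/2$. Using (2) again,
$$\mathbb E[\mathsf S\mathsf X_k-\log\cosh\mathsf X_k]=E(q_k)+\tfrac12\int_0^{q_k}s\xi''x-\Phi(0,0)+\tfrac12a_k=\mathcal I .$$

*Proof for the sphere.* Here $\phi''=\xi''-\chi^{-2}$, and (i) follows from $\phi''(q_j)\le0$. Integration by parts and (2) give
$$\int_j\phi''x=\int_j\phi''\chi=\int_j\phi''(\chi+sx)=0\qquad(j<k).$$
So in these integrals $\xi''$ may be replaced by $\chi^{-2}$. This gives $E(q_j)=\int_0^{q_j}\chi^{-1}$ and
$$c_j=\frac1{\chi_{j+1}}-\frac1{\chi_j},\qquad\int_j\xi''[\chi+x\,(s-q_j)]=\frac{d_j}{\chi_{j+1}},\qquad\int_0^{q_k}\xi''(\chi+sx)=\frac{q_k}{1-q_k}.$$
Thus $\mathsf V_j=(\mathsf M_{j+1}-\mathsf M_j)/\chi_{j+1}$, and (ii) and (iv) follow. By (F2), $\mathcal I=-\frac12\log(1-q_k)$.

For (iii), fix $\sigma$ and argue as before, with the Gaussian density of $(\mathsf X_j)$ given $\mathsf S=\sigma_i$ at site $i$. Its logarithm is quadratic, so its average over sites depends only on the Gram matrix. The resulting exponent is the conditional entropy
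$$\sum_{j<k}\tfrac12\log(2\pi e\,\mathbb E\mathsf V_j^2)-\mathcal I .$$
With $z=\mathbb E\mathsf V_j^2/a_j$, the $j$th term is $\frac12\log(2\pi a_j)+\frac z2-\frac12(z-1-\log z)$. Always $z-1-\log z\ge0$. On a gap, $a_j=\int_j\chi^{-2}=d_j/(\chi_j\chi_{j+1})$, so $z=\chi_j/\chi_{j+1}$, and
$$\theta_j^2(a_jd_j-b_j)=\theta_j^2\int_j\frac{s-q_j}{\chi(s)^2}\,ds=z-1-\log z.\qquad\square$$

## 3. Concentration given the sample

**Lemma 5.** If $f$ is measurable and $\ell$-Lipschitz, then
$$\mathbf P\big(|f-\mathbf E[f\mid\sigma]|\ge t\mid\sigma\big)\le2e^{-t^2/4\ell^2}.$$
If $f$ is also invariant, then $\mathbf E[f\mid\sigma]$ is constant.

*Proof.* The symmetry group acts transitively on the spin space and preserves the law of $H$. This gives the last assertion. It also shows that $\sigma$ is uniform under $\mathbf P$. Hence, given $\sigma$, the disorder has density $\exp(H(\sigma)-\log Z)$ relative to $\mathbb P$.

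The exponent is concave in $g$, since $H(\sigma)$ is linear and $\log Z$ is convex. For a finite mixture, the conditional law is therefore $1$-strongly log-concave. The Bakry–Émery criterion and Herbst's argument [L, Chapter 5] give, for two independent samples $g,g'$ from it,
$$\mathbf E\,e^{\lambda(f(g)-f(g'))}\le e^{\lambda^2\ell^2}.$$

For an infinite mixture and bounded $f$, truncate $H$ at degree $n$ and replace $f$ by $\mathbb E[f\mid g^{(p)},p\le n]$, which is $\ell$-Lipschitz. These functions converge almost surely. The densities converge almost surely and integrate to one, so they converge in $L^1$. The inequality passes to the limit, and Fatou's lemma removes the boundedness assumption. Jensen's and Markov's inequalities finish the proof. $\square$

## 4. Existence of chains: proof of Theorem 1(a)

### 4.1 Reduction and perturbation

It suffices to prove, for every small $\delta>0$, that
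$$\mathbf P(\text{a }\delta\text{-chain exists})\ge e^{-o(N)}.\tag{6}$$
Indeed, let $f(\sigma,H)$ be the infimum, over $X$ with $(\sigma,X)$ $\delta$-typical, of the largest left side in (1). This function is invariant and $CN^{-1/2}$-Lipschitz. Applying (6) with $\delta^2/3$ gives $\mathbf P(f\le\delta^2/3)\ge e^{-o(N)}$. Lemma 5 then gives $\mathbf Ef\le\delta^2/3+o(1)$, and hence $\mathbf P(f\ge\delta^2)\le e^{-cN}$.

To prove (6), consider the coefficients $\gamma_p\mathbf 1_{p\le1/\epsilon}+\epsilon2^{-p}$. By (F2) and (F5), if $\epsilon=\epsilon_N\to0$ slowly enough, their overlap arrays in dimensions $N$ and $N-2$ converge to $\mathrm{RPC}(\mu)$.

On the sphere, call these coefficients $\tilde\gamma_p$. On the cube, let $\tilde\gamma_p$ be these coefficients multiplied by $(N/(N-2))^{(p-1)/2}$. Build $\tilde H$ from $\tilde\gamma$ and the same $g$, and call its mixture $\tilde\xi$. On the cube, $\tilde H(0,0,\cdot)$ is then the chosen model in dimension $N-2$.

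We have $\sum_p|\tilde\gamma_p-\gamma_p|p^4\to0$. So on the event in (F1),
$$\sup_{\|y\|\le1}\Big(N^{-1}|\tilde H-H|+\|\nabla\tilde H-\nabla H\|\Big)\to0.\tag{7}$$
In particular, the two Gibbs densities differ by a factor $e^{o(N)}$. It remains to find a chain, with probability bounded away from zero, for a Gibbs sample of $\tilde H$. In this section $\langle\cdot\rangle$ denotes the Gibbs average for $\tilde H$.

### 4.2 A cavity computation on the cube

Let $Q$ be an ultrametric $L\times L$ matrix with entries in $[0,1]$ and unit diagonal. Take copies $(\mathsf X^\ell,\mathsf S^\ell)$ of $(\mathsf X,\mathsf S)$ whose driving noises coincide until time $Q_{\ell\ell'}$ and are independent afterwards. The spins are independent given the paths. Let $\pi_Q$ be the law of $(\mathsf S^\ell,\mathsf X^\ell(1))_{\ell\le L}$.

The noises have covariance $\xi'(s\wedge t\wedge Q_{\ell\ell'})$. So by (F4) and Gronwall's inequality, $\pi_Q$ is jointly weakly continuous in $(\mu,Q)$.

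For replicas $\sigma^1,\dots,\sigma^L$ with overlap matrix $R$, put $\omega_i=(\sigma_i^\ell,\partial_i\tilde H(\sigma^\ell))_{\ell\le L}$.

**Lemma 6.** For bounded continuous $\varphi_0,\varphi_1,\varphi_2$,
$$\mathbb E\langle\varphi_0(R)\varphi_1(\omega_1)\varphi_2(\omega_2)\rangle\longrightarrow\mathbb E_{\mathrm{RPC}(\mu)}\big[\varphi_0(R)\,\pi_R(\varphi_1)\,\pi_R(\varphi_2)\big].$$
In particular, the overlap array of $\tilde H$ converges to $\mathrm{RPC}(\mu)$.

*Proof.* Write $\sigma=(\sigma_1,\sigma_2,\rho)$ and
$$\tilde H(\sigma)=\tilde H(0,0,\rho)+\sigma_1z_1(\rho)+\sigma_2z_2(\rho)+r(\sigma),$$
where $r$ collects the monomials with at least two indices in $\{1,2\}$. The four fields are independent. Each $z_i$ has covariance $\xi'(R)+o(1)$, while $r$ and $\partial_ir$ ($i=1,2$) have variance $O(1/N)$. Under the Gibbs measure of $\tilde H-r$, the mean of $|e^r-1|+|\partial_ir|$ therefore tends to zero. So we may drop $r$ from both the measure and $\omega_i$.

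The left side becomes $\mathbb E[\langle U\rangle'/(\langle W\rangle')^L]+o(1)$. Here $\langle\cdot\rangle'$ is the Gibbs average of $\tilde H(0,0,\cdot)$, $W=\cosh z_1\cosh z_2\ge1$, and
$$U=\varphi_0(R)\prod_{i=1,2}2^{-L}\sum_{s\in\{\pm1\}^L}\varphi_i\big((s^\ell,z_i(\rho^\ell))_\ell\big)\,e^{\sum_\ell s^\ell z_i(\rho^\ell)} .$$
Replace $\langle W\rangle'$ by the average of $W$ over $T$ further replicas. Since $W\ge1$ and $U,W$ have bounded moments, the error is $O(T^{-1/2})$, uniformly in the underlying random measure. After integrating out $z_1,z_2$, we have the expectation of a bounded continuous function of finitely many overlaps.

Thus the limit exists and is a continuous function of the law of the limiting array. By (F5) and the continuity of $\pi$, it suffices to evaluate this function for a measure $\mu$ with finitely many atoms $t_0<\dots<t_n<1$.

In that case, use the finite Ruelle cascade. At a vertex of depth $l$, the weights of the children form a Poisson process of intensity $\zeta w^{-1-\zeta}dw$, where $\zeta=x(t_l)$. The field $z_i$ is a sum of independent Gaussian increments along the tree, plus a fresh increment of variance $\xi'(1)-\xi'(t_n)$ for each replica. The expression above tilts the sampling measure by $W=\exp\sum_i\Phi(1,z_i)$, and then samples spins with means $\tanh z_i$.

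Write $\sum_i\Phi(1,z_i)$ as a telescoping sum along the tree. The root term cancels in the normalization. By (3), the last term gives the fresh increments the transition law of $\mathsf X$.

Each remaining term $Y$, on an edge leaving depth $l$, satisfies $\mathbb Ee^{\zeta Y}=1$ given the fields above it. By the Poisson mapping theorem, multiplying the weights by $e^Y$ preserves their law and tilts their independent marks by $e^{\zeta Y}$. This is the Bolthausen–Sznitman invariance [P1, Chapter 2].

Apply this at each depth. The overlaps keep their law. Given the overlaps, the two fields are independent, and each has the transitions (3) along the tree. $\square$

### 4.3 A configuration of replicas

We return to both models. Gaussian integration by parts and Lemma 5, applied to $\tilde H$, show that in probability
$$\frac{\tilde H(\sigma)}N\to\xi(1)-\int\xi\,d\mu=E(1),\qquad R(\sigma,\nabla\tilde H(\sigma))\to\xi'(1)-\int s\xi'(s)\,d\mu=\int_0^1\xi''(\chi+sx).\tag{8}$$
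If $k=0$, this proves (6). Assume $k\ge1$.

Take $L=kn+1$ replicas, indexed by disjoint sets $I_1,\dots,I_k$ of size $n$ and by $I_{k+1}=\{0\}$. For distinct $\ell\in I_j$ and $\ell'\in I_l$, set $Q_{\ell\ell'}=q_{j\wedge l}$. Let $0<\eta\le n^{-2}$. Choose a continuous function $\varphi_0(R)\in[0,1]$ that equals one when $\max|R_{\ell\ell'}-Q_{\ell\ell'}|\le\eta/2$ and vanishes when this maximum is at least $\eta$.

We claim that $\lim_N\mathbb E\langle\varphi_0\rangle>0$. Consider $L'$ replicas in the limiting array, and a class of size $h$ of the equivalence relation $R_{\ell\ell'}>s$. By (4), the next replica joins this class with probability $(h-x(s))/L'$.

Add the replicas in the order $I_{k+1},I_k,\dots,I_1$, and apply this formula at $s=q_j\pm\eta/2$. When a replica of $I_j$ is added, the earlier ones form a single class at the lower threshold. So all the new overlaps lie in $(q_j-\eta/2,q_j+\eta/2]$ with conditional probability at least $\mu((q_j-\eta/2,q_j+\eta/2])/L'>0$. This proves the claim.

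Define $\mathbb E_*[\cdot]=\mathbb E\langle\varphi_0\,\cdot\rangle/\mathbb E\langle\varphi_0\rangle$. Events whose probability tends to one still have this property under $\mathbb P_*$. Write $Y\approx Y'$ if $\|Y-Y'\|\to0$ in $\mathbb P_*$-probability as $N\to\infty$, then $\eta\to0$, then $n\to\infty$; for scalars use the absolute value. Set
$$\bar\sigma_j=\frac1n\sum_{\ell\in I_j}\sigma^\ell,\qquad\bar z_j=\frac1n\sum_{\ell\in I_j}\nabla\tilde H(\sigma^\ell),\qquad X_j=\bar z_j-\bar\sigma_j\int_{q_j}^1\xi''x .$$

**Lemma 7.** We have $\nabla\tilde H(\bar\sigma_j)\approx X_j+\kappa_j\bar\sigma_j$ and $\tilde H(\bar\sigma_j)/N\approx E(q_j)$.

*Proof.* Drop the index $j$. Let $D=\nabla\tilde H(\bar\sigma)-\bar z$ and $h=\xi'$, and put
$$e(\tau)=h(R(\bar\sigma,\tau))-\frac1n\sum_{\ell\in I}h(R(\sigma^\ell,\tau)).$$
Fix replicas in the support of $\varphi_0$. Up to errors vanishing with $N$, we have $\mathbb E[D\,\tilde H(\tau)]=e(\tau)\tau$ and
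$$\mathbb E\|D\|^2=h(\|\bar\sigma\|^2)-\frac2n\sum_{\ell\in I} h(R(\bar\sigma,\sigma^\ell))+\frac1{n^2}\sum_{\ell,\ell'\in I}h(R_{\ell\ell'})=O(1/n).$$

Let $Y(\tau)=\sum_\ell e(\sigma^\ell)\sigma^\ell-Le(\tau)\tau$, where the sum is over all $L$ replicas. Let $G$ be the product of their Gibbs densities. Perturb $\tilde H$ in the direction $\tau\mapsto e(\tau)\tau_i$. The first derivative of $G$ is $\langle Y_i\rangle G$. The second is at most $\langle Y_i\rangle^2G$, because $\log G$ is concave. Two Gaussian integrations by parts therefore give, for any constant $\lambda$,
$$\mathbb E_*\|D-\lambda\bar\sigma\|^2\le\mathbb E_*R\big(Y(\tau)-\lambda\bar\sigma,\,Y(\tau')-\lambda\bar\sigma\big)+O(1/n)+o_N(1),\tag{9}$$
where $\tau,\tau'$ are two new replicas. The integrand on the right is a continuous function of the overlaps. We evaluate it in the limiting array, viewing replicas as unit vectors in a Hilbert space.

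Put $\psi(s)=[h'(q)(s-q)-h(s)+h(q)]\mathbf 1_{s>q+\eta}$. For any old or new replica $\tau$, ultrametricity leaves three possibilities for the numbers $R(\sigma^\ell,\tau)$, $\ell\in I$:

* they are all equal and less than $q-\eta$;
* they are all within $\eta$ of $q$;
* exactly one exceeds $q+\eta$, and the others are within $\eta$ of $q$.

In each case Taylor's formula gives $e(\tau)=n^{-1}\sum_{\ell\in I}\psi(R(\sigma^\ell,\tau))+O(n^{-2})$. Set
$$\bar\psi=\int\psi\,d\mu,\qquad\lambda=\psi(1)-\bar\psi,\qquad w(\tau)=\frac Ln\sum_{\ell\in I}\psi(R(\sigma^\ell,\tau)).$$
Then $w=O(1)$ and $Y(\tau)-\lambda\bar\sigma=\bar\psi\bar\sigma-w(\tau)\tau+O(1/n)$.

By (4), the probability that $\tau$ and $\tau'$ both have overlap above $q+\eta$ with the same $\sigma^\ell$, $\ell\in I$, is at most $2n/(L(L+1))$. Outside this event, the integrand in (9) equals
$$q\,(\bar\psi-w(\tau))(\bar\psi-w(\tau'))+O(1/n).$$
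By (4) again, the conditional mean of $w(\tau')$ given all earlier overlaps is $(L\bar\psi+w(\tau))/(L+1)=\bar\psi+O(1/n)$. So the right side of (9) is $O(1/n)+o_N(1)$.

Moreover,
$$\lambda=h'(q)\chi(q)-\int_q^1h'x+O(\eta).$$
This proves the first assertion.

For the second, repeat the argument with $h=\xi$ and the scalar
$$D=N^{-1}\Big[\tilde H(\bar\sigma)-\frac1n\sum_{\ell\in I}\tilde H(\sigma^\ell)\Big].$$
Its variance is $O(1/N)$, and its covariance with $\tilde H(\tau)$ is $e(\tau)+o_N(1)$. We obtain $D\approx\xi'(q)\chi(q)-\int_q^1\xi'x=E(q)-E(1)$. Now use (8). $\square$

**Lemma 8.** We have $u_j(X_j)\approx\bar\sigma_j$. For each $\delta>0$, the pair $(\sigma^0,X)$ is $\delta$-typical with $\mathbb P_*$-probability tending to one, in the same order of limits.

*Proof for the sphere.* Let
$$s(\sigma)=\nabla\tilde H(\sigma)-\big[R(\sigma,\nabla\tilde H(\sigma))+1-N^{-1}\big]\sigma .$$
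For a fixed vector $v$, its tangential projection $v^{\rm tan}$ has divergence $-(1-N^{-1})\sigma\cdot v$ on the sphere. Hence $\langle\varphi\,s\cdot v\rangle=-\langle\nabla\varphi\cdot v^{\rm tan}\rangle$ for smooth $\varphi$.

Take $\varphi=s\cdot v$. On the event in (F1), this gives $\langle(s\cdot v)^2\rangle\le C|v|^2$, and therefore $\langle R(s(\sigma^1),s(\sigma^2))^2\rangle\le C/N$. Since also $\|s\|\le C$, we get $n^{-1}\sum_{\ell\in I_j}s(\sigma^\ell)\approx0$.

By (8) and Lemma 4(iv), this says $X_j\approx\bar\sigma_j/\chi_j$. Typicality follows because $R(\bar\sigma_j,\bar\sigma_l)=q_{j\wedge l}+O(1/n)$ and $R(\bar\sigma_j,\sigma^0)=q_j+O(\eta)$.

*Proof for the cube.* By Lemma 6 and symmetry between sites, for bounded continuous $\varphi$,
$$\limsup_N\mathbb E_*\Big(\frac1N\sum_i\varphi(\omega_i)-\pi_Q(\varphi)\Big)^2\le\sup_{Q'}\big(\pi_{Q'}(\varphi)-\pi_Q(\varphi)\big)^2,$$
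where $Q'$ ranges over ultrametric matrices within $\eta$ of $Q$. So for fixed $n$, the empirical law of $(\omega_i)$ converges weakly in probability to $\pi_Q$ as $N\to\infty$ and then $\eta\to0$.

The convergence also holds in $W_2$. Given $\sigma$, each $\partial_i\tilde H(\sigma)$ has bounded mean by Gaussian integration by parts, and sub-Gaussian tails by Lemma 5. Hence
$$\Big(N^{-1}\sum_i(|\partial_i\tilde H(\sigma)|-T)_+^2\Big)^{1/2}$$
has mean at most $C/T$. This quantity is invariant and $CN^{-1/2}$-Lipschitz, so it is at most $2C/T$ with probability tending to one. That is the required uniform integrability.

Under $\pi_Q$, the copies indexed by $I_j$ agree with copy $0$ up to time $q_j$ and are conditionally independent afterwards. Writing $\mathsf X_j,\mathsf M_j$ for the variables of copy $0$, we have in $L^2$
$$\frac1n\sum_{\ell\in I_j}\mathsf S^\ell=\mathsf M_j+O(n^{-1/2}),\qquad\frac1n\sum_{\ell\in I_j}\mathsf X^\ell(1)=\mathsf X_j+\mathsf M_j\int_{q_j}^1\xi''x+O(n^{-1/2}).$$
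Both assertions follow, since $u_j$ is Lipschitz. $\square$

Choose $n$ large and then $\eta$ small. By Lemmas 7 and 8, (F1) and (7), for large $N$ the tuple $X$ is a $\delta$-chain for $(\sigma^0,H)$ with $\mathbb P_*$-probability at least $1/2$. Since $\mathbb E\langle\varphi_0\rangle$ is bounded away from zero, (6) follows. This proves Theorem 1(a).

## 5. One chain gives a large volume of chains

Let $T_j(Y)=\nabla H(u_j(Y))-Y-\kappa_ju_j(Y)$. Its Jacobian is
$$J_j(Y)=\big(\nabla^2H(u_j(Y))-\kappa_j\big)D-\mathrm{Id},\qquad D=\operatorname{diag}(u_j'(Y_i)).$$
For $\rho>0$, put $\Psi(J)=\frac1{2N}\log\det(J^{\mathsf T}J+\rho)$. This function is $(4\rho N)^{-1/2}$-Lipschitz in the Frobenius norm.

**Lemma 9.** For each $\varepsilon>0$ there are $\rho,\delta_0,c>0$ such that, for large $N$, with probability at least $1-e^{-cN}$,
$$\Psi(J_j(X_j))\le\tfrac12\xi''(q_j)\chi_j^2+\varepsilon$$
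for all $1\le j\le k$ and all $\delta_0$-typical pairs.

*Proof.* First take a deterministic sequence of $\delta_N$-typical pairs with $\delta_N\to0$. Write $t=\xi''(q_j)$, $\chi=\chi_j$ and $\mathsf d=u_j'(\mathsf X_j)\in(0,1]$. On $m_j^\perp$, the Hessian at $m_j$ is a GOE matrix with off-diagonal variance $\xi''(\|m_j\|^2)/N$. So, up to a matrix of bounded rank and a matrix of vanishing norm, it is a GOE matrix $W$ of variance $t/N$.

For $\alpha\ge0$ and $w\ge0$, define
$$\mathsf d_\alpha=\mathsf d\vee\alpha,\qquad G_\alpha(w)=\mathbb E(\mathsf d_\alpha^{-1}+w)^{-1},\qquad z_\alpha(w)=t\chi-w-tG_\alpha(w).$$
By Lemma 4(i), $z_0(0)=0$ and $z_0'<0$ on $(0,\infty)$. Fix $w_1=\varepsilon/4$ and $r=-z_0(w_1)/4>0$. Choose $w_0\in(0,w_1)$ with $z_0(w_0)>-r$. Since $z_\alpha'$ is decreasing, for all small $\alpha>0$ we have
$$z_\alpha(w_0)>-r,\qquad z_\alpha(w_1)<-3r,\qquad z_\alpha'<0\text{ on }[w_0,\infty).$$

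Let $D_\alpha=D\vee\alpha$ and $B=D_\alpha^{-1}+t\chi-W$. By Pastur's theorem [Pa], the spectral law of $B$ converges in probability to a compactly supported law $\nu$. Its Stieltjes transform $s(z)=\int(a-z)^{-1}d\nu(a)$ satisfies
$$s=\mathbb E(\mathsf d_\alpha^{-1}+t\chi-z-ts)^{-1}.$$
Thus $s=G_\alpha\circ z_\alpha^{-1}$ near $-\infty$. The right side is real analytic on $(-\infty,z_\alpha(w_0))$. By Stieltjes inversion, $s$ cannot extend analytically through the left endpoint of the support. So $\operatorname{supp}\nu\subset[-r,\infty)$.

For $w>w_0$ we also have
$$\int\log(a-z_\alpha(w))\,d\nu(a)=\mathbb E\log(\mathsf d_\alpha^{-1}+w)+\tfrac t2G_\alpha(w)^2.$$
Indeed, both sides have derivative $G_\alpha(1+tG_\alpha')$, and their difference vanishes at infinity.

Set $\rho=r^2\alpha^2$. Then $D_\alpha B^2D_\alpha+\rho\preceq D_\alpha(B^2+r^2)D_\alpha$. Also $\sqrt{a^2+r^2}\le a+3r\le a-z_\alpha(w_1)$ on $\operatorname{supp}\nu$. Hence, in probability,
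$$\Psi(BD_\alpha)\le\mathbb E\log(1+w_1\mathsf d_\alpha)+\tfrac t2G_\alpha(w_1)^2+o(1)\le\tfrac\varepsilon4+\tfrac t2(\chi+\alpha)^2+o(1).$$

The matrices $J_j(X_j)$ and $-BD_\alpha$ have norms bounded independently of $\alpha$. Up to a vanishing norm, their difference has rank at most $N(\mathbb P(\mathsf d\le\alpha)+o(1))$. By interlacing of singular values, their values of $\Psi$ differ by at most
$$\mathbb P(\mathsf d\le\alpha)\log(1+C/\rho)+o(1).$$
The first term tends to zero with $\alpha$, because $\mathbb E|\log\mathsf d|<\infty$. On the cube this follows from (F4); on the sphere $\mathsf d$ is constant.

Fix $\alpha$ small. The claimed bound then holds along our sequence, with $\varepsilon/2$ in place of $\varepsilon$, with probability tending to one. Since $\Psi$ increases with $\rho$, one $\rho$ serves for all $j$.

The sequence was arbitrary. So for some $\delta_0>0$ and all large $N$, the median of $\Psi(J_j(X_j))$ satisfies this bound at every $\delta_0$-typical pair.

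The map $g\mapsto J_j(X_j)$ is $CN^{-1/2}$-Lipschitz into the Frobenius norm. Thus $\Psi(J_j(X_j))$ is $C_\rho/N$-Lipschitz in $g$, and exceeds its median by $\varepsilon/4$ with probability at most $e^{-cN^2}$. On the event in (F1), it is also $C_\rho$-Lipschitz in $X_j$ for the norm $\|\cdot\|$. A union bound over a net of $e^{O(N)}$ typical values of $X_j$ completes the proof. $\square$

**Lemma 10.** Let $\varepsilon<1/2$ and let $\delta$ be sufficiently small. Suppose the events of (F1) and Lemma 9 hold, and $(\sigma,H)$ has a $\delta^2$-chain. Then, for large $N$, its $\delta$-chains have Lebesgue measure at least $e^{N(\mathcal V-C\varepsilon)}$, where
$$\mathcal V=\sum_{j=1}^k\Big[\tfrac12\log(2\pi e\delta^4)-\tfrac12\xi''(q_j)\chi_j^2\Big].$$

*Proof.* Let $X^*$ be the $\delta^2$-chain, and let $J=J_j(X_j^*)$. Take $\zeta$ uniform in $\{\|\zeta\|\le1\}$, and put
$$y=(1-\varepsilon)\delta^2(J^{\mathsf T}J+\rho)^{-1/2}\zeta .$$
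Then $\|Jy\|\le(1-\varepsilon)\delta^2$, $\|y\|\le\delta^2/\sqrt\rho$ and $\mathbb Ey_i^4\le3\delta^8/\rho^2$. So at least half of this ellipsoid satisfies $N^{-1}\sum_iy_i^4\le6\delta^8/\rho^2$.

For such $y$, Taylor's formula, (F1) and the boundedness of $u_j''$ give
$$\|T_j(X_j^*+y)\|\le\|T_j(X_j^*)\|+\|Jy\|+C\Big(\frac1N\sum_iy_i^4\Big)^{1/2}\le\delta^4+(1-\varepsilon)\delta^2+\frac{C\delta^4}\rho\le\delta^2 .$$
Make such a perturbation for each $j$. The errors in typicality and in the energies are at most $\delta^2+C\delta^2/\sqrt\rho\le\delta$. So the result is a $\delta$-chain.

Each ellipsoid has volume $(2\pi e)^{N/2}((1-\varepsilon)\delta^2)^Ne^{-N\Psi(J)+o(N)}$. Apply Lemma 9. $\square$

## 6. Proof of Theorem 1(b) and (c)

**Lemma 11.** Fix $\varepsilon>0$. For small $\delta$, every $\delta$-typical pair and every measurable $\mathcal B\subset\mathcal C_\delta(\sigma,X)$ satisfy
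$$\mathbb P(H\in\mathcal B)\le e^{N(\mathcal G+o_\delta(1))}\sup_{\|w_j\|\le\varepsilon}\mathbb P\big(H+K\in\mathcal B\mid\Pi\nabla H(m_j)=w_j,\ j\le k\big),$$
where
$$\mathcal G=\sum_{j<k}\Big[\tfrac12\log\frac{e\delta^4}{a_j}-\frac{\mathbb E\mathsf V_j^2}{2a_j}-\tfrac12\xi''(q_{j+1})\chi_{j+1}^2+\tfrac12\theta_j^2(a_jd_j-b_j)+\theta_j(\theta_j-\theta_j')b_j\Big]-\frac{b_k}2 .$$

*Proof.* Let $\Lambda=\sum_{j=0}^k\Lambda_j$, where
$$\Lambda_j=\theta_j\big[H(m_{j+1})-H(m_j)-\Delta_j\cdot\nabla H(m_j)\big]+v_j\cdot\big[\nabla H(m_{j+1})-\nabla H(m_j)\big].$$
Then $\mathbb E[\Lambda_jH(y)]=K_j(y)$. By the Cameron–Martin formula,
$$\mathbb P(H\in\mathcal B)\le\exp\Big(\tfrac12\operatorname{Var}\Lambda-\inf_{\mathcal C_\delta}\Lambda\Big)\,\mathbb P(H+K\in\mathcal B).\tag{10}$$

The normalized quantities below are continuous functions of the Gram matrix of $(X_j,m_j,\sigma)$. Up to $o_\delta(1)$, we may therefore evaluate them at the covariance matrix of $(\mathsf X_j,\mathsf M_j,\mathsf S)$. There, Lemma 4 shows that $\Delta_j$ and $v_j$ are orthogonal to $X_l$ and $m_l$ for $l\le j$, and that $R(v_j,\Delta_j)=\chi_{j+1}$.

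Both $K_j$ and $\nabla K_j$ vanish at any point orthogonal to $\Delta_j$ and $v_j$. In particular they vanish at $m_0,\dots,m_j$, so the $\Lambda_j$ are uncorrelated. Their normalized variances are
$$s_j=\frac{\theta_jK_j(m_{j+1})+v_j\cdot\nabla K_j(m_{j+1})}N=\theta_j^2b_j+2\theta_ja_j\chi_{j+1}+a_j\|v_j\|^2+\xi''(q_{j+1})\chi_{j+1}^2 .$$
Thus $s_k=b_k$. For $j<k$, expanding $\|v_j\|^2$ with Lemma 4(ii) gives
$$s_j=\mathbb E\mathsf V_j^2/a_j-\theta_j^2(a_jd_j-b_j)+\xi''(q_{j+1})\chi_{j+1}^2 .$$

On $\mathcal C_\delta$, equations (1) and (5) give $\Lambda_k/N=b_k$ and, for $j<k$,
$$\Lambda_j/N=\theta_j(a_j\chi_{j+1}+\theta_j'b_j)+R(v_j,X_{j+1}+\kappa_{j+1}m_{j+1})=s_j+\theta_j(\theta_j'-\theta_j)b_j,$$
again up to $o_\delta(1)$. Here we used $R(v_j,X_{j+1})=a_j\|v_j\|^2+a_j\theta_j\chi_{j+1}$. The exponent in (10) is therefore
$$N\sum_{j\le k}\big[-\tfrac12s_j+\theta_j(\theta_j-\theta_j')b_j\big]+No_\delta(1).\tag{11}$$

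If $H+K\in\mathcal C_\delta$, then $\Pi\nabla H(m_j)$ lies within $\delta^2$ of $\Pi(X_j-\nabla K(m_j))$. This center has norm $o_\delta(1)$, because at the limiting Gram matrix
$$\Pi\nabla K(m_j)=\sum_{l<j}a_l\Pi v_l=\Pi X_j .$$

The vector $(\Pi\nabla H(m_j))_{j\le k}$ has covariance $\Xi\otimes\Pi$, where $\Xi_{jl}=\xi'(R(m_j,m_l))$. We have $\det\Xi=\prod_{j<k}a_j+o_\delta(1)$. So its maximal density, times the volume of the product of these $k$ balls, is
$$\exp N\Big(\sum_{j<k}\tfrac12\log(e\delta^4/a_j)+o_\delta(1)\Big).$$
Condition on this vector in (10) and use (11). $\square$

Let $\mathcal E$ be the event that $(\sigma,H)$ has a $\delta^2$-chain, the events of (F1) and Lemma 9 hold, and $Z\ge e^{N(F-\varepsilon)}$. By part (a), $\mathbf P(\mathcal E^c)\le e^{-cN}$.

On $\mathcal E$, the Gibbs density at $\sigma$ is at most $e^{N(E(1)-F+\varepsilon+\delta)}$. Lemma 10 and Fubini's theorem give
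$$\mathbf P(A\cap\mathcal E)\le e^{N(E(1)-F-\mathcal V+C\varepsilon+\delta)}\iint_{\delta\text{-typical}}\mathbb P\big((\sigma,H)\in A,\ \mathcal C_\delta(\sigma,X)\big)\,d\sigma\,dX .$$

For (b), write the integrand as a conditional probability times $\mathbb P(\mathcal C_\delta)$, and apply Lemma 11 with $\mathcal B=\mathcal C_\delta$. Pairs with $\mathbb P(\mathcal C_\delta)=0$ contribute nothing. For (c), apply Lemma 11 directly to the integrand.

In both cases, Lemma 4(iii) bounds $\mathbf P(A\cap\mathcal E)$ by the supremum in the theorem times
$$\exp N\big(E(1)-F-\mathcal V+\mathcal S+\mathcal G+C\varepsilon+o_\delta(1)\big).$$
By (5), $E(1)-F=\mathcal I+b_k/2$. Substituting the definitions of $\mathcal V$, $\mathcal S$ and $\mathcal G$ gives
$$E(1)-F-\mathcal V+\mathcal S+\mathcal G=\sum_{j<k,\ j\text{ not a gap}}\Big[\tfrac12\theta_j^2(a_jd_j-b_j)+\theta_j(\theta_j-\theta_j')b_j\Big]\le\mathrm{err}.$$
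Decreasing $\varepsilon$ and then $\delta$ proves Theorem 1. $\square$

## 7. Consequences and sharpness

### 7.1 Proof of Theorem 2

For a $\delta$-typical pair, let $B$ be the linear map $g\mapsto(\Pi\nabla H(m_j))_{j\le k}$. Then $BB^*=\Xi\otimes\Pi$, and $\Xi^{-1}$ is bounded for small $\delta$. So $P=B^*(\Xi^{-1}\otimes\mathrm{Id})B$ is an orthogonal projection of rank at most $kN$. Given $Bg=w$, the disorder has the law of
$$B^*(\Xi^{-1}\otimes\mathrm{Id})w+(\mathrm{Id}-P)g .$$
If $\|w_j\|\le\varepsilon$ for all $j$, the first term has Euclidean norm at most $C\varepsilon\sqrt N$.

Let $\bar f(\sigma,X)$ be the conditional mean of $f(\sigma,H+K)$ at $w=0$. By Gaussian concentration, under each conditional law in Theorem 1(c), the event $|f-\bar f(\sigma,X)|>s+C\varepsilon$ has probability at most $2e^{-Ns^2/2}$.

Next, $\bar f$ varies by $o_\delta(1)$ over $\delta$-typical pairs. After applying a symmetry, two such pairs have the same $\sigma$ and satisfy $\|X_j-X_j'\|\le C\delta$. On the sphere this follows from Gram–Schmidt orthogonalization. On the cube, use sign changes and an optimal matching of coordinates.

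The shifts of $g$ that produce $K$ and $K'$ then differ by at most $C\delta\sqrt N$, and $|P-P'|_{\rm op}\le C\delta$. Since $P-P'$ has rank at most $2kN$, we get $\mathbb E|(P-P')g|\le C\delta\sqrt N$. Invariance and the Lipschitz bound on $f$ prove the claim.

Choose $s\in(\sqrt{2\,\mathrm{err}},t)$, and then $\varepsilon$ and $\delta$ small. Theorem 1(c) gives
$$\mathbf P(|f-\bar f_N|>t)\le2e^{N(\mathrm{err}+\varepsilon-s^2/2)}+e^{-cN}.\qquad\square$$

### 7.2 Proof of Theorem 3

Our $H$ is $\beta H_N$ in [DS]. Use the grid of all atoms. The formula in [DS, §1.2] for the ground state energy at radius $\sqrt{Nq_j}$ reads $\beta E_\star(q_j)=\frac12(E(q_j)+\int_0^{q_j}\chi^{-1})$. By Lemma 4(iv), this equals $E(q_j)$.

As in [DS], let $\mathscr C_j^0(\epsilon)$ be the set of tuples $\vec y=(y_1,\dots,y_j)$ with
$$R(y_i,y_l)=q_{i\wedge l},\qquad\nabla H(y_i)\in\operatorname{span}(y_1,\dots,y_i),\qquad|H(y_i)/N-E(q_i)|\le\beta\epsilon .$$
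Their set $\mathscr C_j(\epsilon)$ also constrains the radial derivatives. Let $B(\vec y,\epsilon)=\{\sigma:|R(\sigma,y_i)-q_i|\le\epsilon\text{ for all }i\}$. Under the hypotheses of their theorem, they prove the following.

* **(D1)** [DS, (9.1)]. For small $\epsilon$, the expectation of $1\wedge\sum_{\vec y\in\mathscr C_k(\epsilon)}G_{N,\beta}(f_N\in A\mid B(\vec y,\epsilon))$ is exponentially small.
* **(D2)** [DS, Corollary 6.7]. Given $\epsilon$, for small $\epsilon'$ we have $\mathscr C_k^0(\epsilon')\subset\mathscr C_k(\epsilon)$, except with exponentially small probability.
* **(D3)** [DS, Lemma 8.1]. Given $j<k$ and $\tau>0$, for small $\epsilon'$ the following holds except with exponentially small probability. Suppose $\vec y\in\mathscr C_j^0(\epsilon')$, $\|y\|^2=q_{j+1}$, $R(y,y_i)=q_i$ for $i\le j$, and $H(y)/N\ge E(q_{j+1})-\beta\epsilon'$. Then $(\vec y,y')\in\mathscr C_{j+1}^0(\epsilon')$ for some $y'$ with $\|y'-y\|\le\tau$.

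We claim that for each $j\le k$ and $\tau,\epsilon'>0$ there is $\delta>0$ with the following property. Except with exponentially small probability, every $\delta$-chain has $(m_1,\dots,m_j)$ within $\tau$, in each component, of an element of $\mathscr C_j^0(\epsilon')$.

This is trivial for $j=0$. To pass from $j$ to $j+1$, decrease $\epsilon'$ so that (D3) applies with $\tau/2$. Apply the induction hypothesis with a much smaller $\tau'$, obtaining $\vec y$. By typicality, $m_{j+1}$ is within $C(\tau'+\delta)$ of a point $y$ with the exact overlaps required in (D3). By (F1), $H(y)/N\ge E(q_{j+1})-C(\tau'+\delta)$. For small $\tau'$ and $\delta$, (D3) completes the induction.

Fix $\epsilon$ as in (D1). The claim, (D2) and Theorem 1(a) give
$$\mathbf P\Big(\sigma\notin\bigcup_{\vec y\in\mathscr C_k(\epsilon)}B(\vec y,\epsilon)\Big)\le e^{-cN}.$$
The Gibbs mass of $\{f_N\in A\}$ inside this union is at most the random variable in (D1). $\square$

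### 7.3 Exact criticality cannot be required in general

Take the spherical model $\xi(t)=\beta^2t^2/2$ with $\beta>1$. Here $\mu=\delta_q$ with $q=1-1/\beta$, and $\mathrm{err}=0$. Let $A$ be the event that $(\sigma\cdot e)^2\le qN/4$ for every unit eigenvector $e$ of $\nabla^2H$.

If $\Pi\nabla H(m_1)=0$ exactly, then $m_1$ is an eigenvector. So for a $\delta$-typical pair with $\delta$ small, $A$ has conditional probability zero.

Nevertheless, $\mathbf P(A)\ge e^{-o(N)}$. Split the ordered eigenvalues into consecutive blocks of sizes between $n$ and $2n$, where $n\ge96/q^2$ is fixed. Let $O$ act by independent Haar rotations on the corresponding eigenspaces.

For every $\sigma$, the sum of the fourth powers of the eigen-coordinates of $O\sigma$ has mean at most $3N^2/n$. Hence $O\sigma\in A$ with probability at least $1-48/(nq^2)\ge1/2$.

By the semicircle law and convergence of the extreme eigenvalues, the largest block width tends to zero in probability. So with probability tending to one, $|H(O\sigma)-H(\sigma)|=o(N)$ uniformly, and
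$$\int_Ae^{H}d\sigma=\mathbb E_O\int\mathbf 1_A(O\sigma)e^{H(O\sigma)}d\sigma\ge\tfrac12e^{-o(N)}Z .$$
Thus Theorem 1 would be false without a tolerance in the gradient.
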